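# A short proof of the Gao–Lu–Zhang theorem on modules of finite Gorenstein dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Lu and Zhang proved that the modules of PGF dimension at most $n$ over any ring are the cofibrant objects of a hereditary abelian model structure whose homotopy category does not depend on $n$. They proved the same for Gorenstein projective dimension over Artin algebras. We derive both results from the Eklof–Trlifaj theorem, quoting no result of Gorenstein homological algebra. The passage from $0$ to $n$ uses dimension shifting and one short exact sequence. The case $n=0$, due to Šaroch and Šťovíček, also receives a short proof.

## Introduction

### The theorem

Modules are left modules over a ring $R$ unless stated otherwise. Orthogonals ${}^\perp\mathcal X$ and $\mathcal X^\perp$ refer to $\operatorname{Ext}^1_R$. We write $\mathcal P$ for the class of projective modules, and $\mathcal X_n$ for the class of modules $M$ admitting an exact sequence $0\to X_n\to\dots\to X_0\to M\to0$ with all $X_i\in\mathcal X$.

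For a complex $P$, put $C(P)=\operatorname{Coker}(P_1\to P_0)$. Consider the modules $C(P)$ with $P$ an exact complex of projectives.

- They form the class $\mathcal{PGF}$ if we require $I\otimes_RP$ to be exact for every injective right module $I$.
- They form the class $\mathcal{GP}$ if we require $\operatorname{Hom}_R(P,Q)$ to be exact for every projective module $Q$.

A *cotorsion pair* is a pair $(\mathcal X,\mathcal Y)$ with $\mathcal X^\perp=\mathcal Y$ and ${}^\perp\mathcal Y=\mathcal X$. Its *kernel* is $\mathcal X\cap\mathcal Y$. It is *hereditary* if $\operatorname{Ext}^i(\mathcal X,\mathcal Y)=0$ for all $i\ge1$, and *cogenerated by a set* if $\mathcal Y=S^\perp$ for a set $S$. It is *complete* if every $M$ admits exact sequences $0\to Y\to X\to M\to0$ and $0\to M\to Y'\to X'\to0$ with $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$.

A class is *thick* if it is closed under summands and has the two-out-of-three property for short exact sequences. A *hereditary Hovey triple* $(\mathcal C,\mathcal F,\mathcal W)$ is a triple in which $\mathcal W$ is thick and both $(\mathcal C\cap\mathcal W,\mathcal F)$ and $(\mathcal C,\mathcal F\cap\mathcal W)$ are complete hereditary cotorsion pairs.

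**Theorem** ([GLZ, Corollary 2.6 and Theorem 3.4]). *Let $R$ be any ring and $\mathcal G=\mathcal{PGF}$, or let $R$ be an Artin algebra and $\mathcal G=\mathcal{GP}$. Put $\mathcal W=\mathcal G^\perp$ and let $n\ge0$.*

*(i) The pair $(\mathcal G_n,\ \mathcal P_n^\perp\cap\mathcal W)$ is a complete hereditary cotorsion pair, cogenerated by a set, with kernel $\mathcal P_n\cap\mathcal P_n^\perp$.*

*(ii) One has $\mathcal G_n\cap\mathcal W=\mathcal P_n$, and $(\mathcal G_n,\mathcal P_n^\perp,\mathcal W)$ is a hereditary Hovey triple.*

*(iii) The category $\mathcal G_n\cap\mathcal P_n^\perp$ is Frobenius, with projective-injective objects $\mathcal P_n\cap\mathcal P_n^\perp$. The homotopy category of the model structure given by (ii) is independent of $n$. It is triangle equivalent to $(\mathcal G_n\cap\mathcal P_n^\perp)/(\mathcal P_n\cap\mathcal P_n^\perp)$ and to $\mathcal G/\mathcal P$.*

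*(iv) For $n\ge1$, this model structure is projective (all modules are fibrant) if and only if every module of finite projective dimension is projective.*

We also recover the characterizations in [GLZ, Theorems 2.5 and 3.3]. The later results of [GLZ], on finitistic dimensions and exact subcategories, are not treated.

### Previous proofs

The proof in [GLZ] parallels El Maaouy's treatment of Gorenstein flat dimension [El]. It combines pushout constructions with four inputs:

1. The Šaroch–Šťovíček theorems that $\mathcal{PGF}\subseteq\mathcal{GP}$ and that the Theorem holds for $\mathcal{PGF}$ when $n=0$ [SS, Theorems 4.4 and 4.9]. Their proofs go through definable classes.
2. The completeness and cogeneration by a set of $(\mathcal P_n,\mathcal P_n^\perp)$ ([AEJO]; [EJ, Theorem 7.4.6]).
3. Auslander–Buchweitz approximations and dimension inequalities, from [DE] and [Ho].
4. The case $n=0$ for $\mathcal{GP}$ over Artin algebras [BR, X, Theorem 2.4].

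The passage from $0$ to $n$ has since been generalized by Shao–Wang–Zhang [SWZ], Becerril [Be, Theorem 4.5], El Maaouy–Ouberka [EO, Theorem A] and, in dual form, Sun–Yang–Zhang–Zhou–Zhu [SYZZZ]. These results apply in settings more general than ours, but each takes the case $n=0$ as a hypothesis. The argument in [EO, §3], for example, uses an induction on $n$ and six pushout or pullback diagrams. It still needs inputs 1, 2 and 4 to give the Theorem.

### What is new

The contribution is the proof, which is simpler in three respects.

- **The passage from $0$ to $n$** (Proposition 1) uses no diagram and no induction on $n$, and it eliminates input 3. A reader who grants inputs 1 and 2, as earlier proofs do, can skip §2 and Steps 1–3 of §3.
- **Inputs 1 and 2 are proved**, by three short lemmas on complexes of free modules. The main one is Lemma 4, which gives $\mathcal{PGF}\subseteq\mathcal{GP}$ without definable classes or pure-injective modules. I have not seen this argument elsewhere.
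- **Input 4 and the separate proof for $\mathcal{GP}$ are unnecessary**, since $\mathcal{GP}=\mathcal{PGF}$ over an Artin algebra. This equality is known (see [Ia]) and takes a few lines. It also gives cogeneration by a set in the Artin case, which [GLZ] left undecided.

Several techniques are borrowed. Sequence (3) below is the Auslander–Buchweitz hull, also used in [GLZ]. Lemma 3 is a form of Eklof's lemma, and Lemma 5 is the usual purification argument. Reductions to countable pieces appear in [BGH] and [SS]. Detecting zero transition maps with injective modules is familiar from the theory of proregular sequences [Sch]. Step 3 adapts an argument for projective cotorsion pairs from [G2].

### Results quoted

For parts (i), (ii) and (iv) we use basic module theory and homological algebra, together with two standard facts.

**(ET)** [ET, Theorem 10]. For every set $S$ of modules, $({}^\perp(S^\perp),S^\perp)$ is a complete cotorsion pair.

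**(Mi)** Let $\cdots\to A_1\to A_0$ be a tower of degreewise surjective maps of cochain complexes of abelian groups. Suppose that, for each $i$, the map $H^i(A_{m+1})\to H^i(A_m)$ is zero for all large $m$. Then $\varprojlim A_m$ is exact. This follows from Milnor's sequence [W, Theorem 3.5.8], since both $\varprojlim$ and $\varprojlim^1$ of the cohomology towers vanish.

The general facts on model structures needed for (iii) are stated in Step 5.

## 1. From $0$ to $n$

Write $\Omega^n$ and $\Omega^{-n}$ for $n$th syzygies and cosyzygies, so that
$$\operatorname{Ext}^1(\Omega^nM,X)\cong\operatorname{Ext}^{n+1}(M,X)\cong\operatorname{Ext}^1(M,\Omega^{-n}X).$$

**Proposition 1.** *Let $\mathcal W$ be a thick class containing $\mathcal P$, and put $\mathcal G={}^\perp\mathcal W$. Suppose that $\mathcal W=S^\perp$ and $\mathcal P_n^\perp=S_n^\perp$ for sets $S$ and $S_n$. Then (i) and (ii) of the Theorem hold for $\mathcal G$ and $\mathcal W$.*

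*Proof.* The thick class $\mathcal W$ contains the projectives and the injectives, so it is closed under $\Omega$ and $\Omega^{-1}$. The class $\mathcal P_n^\perp$ is closed under $\Omega^{-1}$, because $\mathcal P_n$ is closed under $\Omega$. Put
$$\mathcal Y=\mathcal P_n^\perp\cap\mathcal W=(S_n\cup S)^\perp .$$
By (ET), each of $\mathcal W$, $\mathcal P_n^\perp$ and $\mathcal Y$ is the right half of a complete cotorsion pair. These pairs are hereditary, by closure under $\Omega^{-1}$. It remains to show that ${}^\perp(\mathcal P_n^\perp)=\mathcal P_n=\mathcal G_n\cap\mathcal W$ and ${}^\perp\mathcal Y=\mathcal G_n$.

First,
$$\mathcal G_n=\{M:\operatorname{Ext}^{n+1}(M,\mathcal W)=0\}={}^\perp(\Omega^{-n}\mathcal W).\tag{1}$$
Indeed, dimension shifting along a $\mathcal G$-resolution of length $n$ gives the vanishing. Conversely, the vanishing says that $\Omega^nM\in\mathcal G$.

If $L\in\mathcal G_n\cap\mathcal W$, then $\Omega^nL\in\mathcal G$ and $\Omega^{n+1}L\in\mathcal W$. So the projective presentation $0\to\Omega^{n+1}L\to P\to\Omega^nL\to0$ splits, and $L\in\mathcal P_n$. Thickness gives $\mathcal P_n\subseteq\mathcal W$, and therefore
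$$\mathcal G_n\cap\mathcal W=\mathcal P_n.\tag{2}$$

Every $n$th cosyzygy lies in $\mathcal P_n^\perp$. Hence ${}^\perp(\mathcal P_n^\perp)=\mathcal P_n$. Hence also $\Omega^{-n}\mathcal W\subseteq\mathcal Y$, so ${}^\perp\mathcal Y\subseteq\mathcal G_n$ by (1).

Conversely, let $M\in\mathcal G_n$. Completeness of $(\mathcal G,\mathcal W)$ gives an exact sequence
$$0\to M\to L\to G\to0,\qquad L\in\mathcal W,\quad G\in\mathcal G.\tag{3}$$
By (1), $\mathcal G_n$ is closed under extensions, so $L\in\mathcal G_n\cap\mathcal W=\mathcal P_n$. For $Y\in\mathcal Y$, the exact sequence
$$0=\operatorname{Ext}^1(L,Y)\to\operatorname{Ext}^1(M,Y)\to\operatorname{Ext}^2(G,Y)=0$$
shows that $M\in{}^\perp\mathcal Y$. ∎

The characterization on which [GLZ] base their proof now follows as a consequence. Put $\mathcal P_{-1}=\{0\}$.

**Corollary 2.** *In the setting of Proposition 1, the following are equivalent for a module $M$.*

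*(a) $M\in\mathcal G_n$.*

*(b) There is an exact sequence $0\to K\to G'\to M\to0$, with $G'\in\mathcal G$ and $K\in\mathcal P_{n-1}$, which stays exact under $\operatorname{Hom}(-,X)$ for all $X\in\mathcal P_n^\perp$.*

*(c) $\operatorname{Ext}^1(M,\mathcal P_n^\perp\cap\mathcal W)=0$.*

*(d) There is an exact sequence $0\to M\to L\to G\to0$ with $L\in\mathcal P_n$ and $G\in\mathcal G$.*

*Proof.* We have proved (c)⇔(a)⇒(d), and (b)⇒(a) follows by splicing. Given (d), choose an epimorphism $\pi:P\to L$ with $P$ projective and kernel $K\in\mathcal P_{n-1}$. Then $G'=\pi^{-1}(M)$ is a syzygy of $G$, so it lies in $\mathcal G$. Every map $K\to X$ with $X\in\mathcal P_n^\perp$ extends to $P$, and hence to $G'$. This gives (b). ∎

## 2. Complexes of free modules

A *free complex* is a complex $F$ of free modules with a chosen basis in each degree. A subcomplex $E$ is *based* if it is spanned by some of the basis elements. Then $E$ and $F/E$ are free complexes, and $0\to E\to F\to F/E\to0$ splits in each degree.

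A based subcomplex has *finite type* if it has finite rank in each degree. Any finite set of elements of $F$ lies in such a subcomplex. To see this, take the basis elements occurring in them, then those occurring in the differentials of these basis elements, and so on downwards.

A *tensor class* is the class of all free complexes satisfying a given collection of conditions, each of the form
$$F_j=0\qquad\text{or}\qquad H_j(T\otimes_RF)=0,$$
where $j\in\mathbb Z$ and $T$ is a right module. Such conditions are preserved by direct limits.

**Lemma 3.** *Fix a tensor class $\mathcal K$, a module $X$ and an integer $i$. Suppose that every nonzero $F\in\mathcal K$ has a nonzero based subcomplex $F'$ with $F/F'\in\mathcal K$ and $H^i\operatorname{Hom}(F',X)=0$. Then $H^i\operatorname{Hom}(F,X)=0$ for all $F\in\mathcal K$.*

*Proof.* Let $f:F_i\to X$ satisfy $fd=0$. Consider pairs $(E,g)$ in which $E$ is a based subcomplex with $F/E\in\mathcal K$, and $g:E_{i-1}\to X$ satisfies $gd=f$ on $E_i$. Order them by extension. The pair $(0,0)$ qualifies. So does the union of a nonempty chain, because $F/\bigcup E=\varinjlim F/E$. By Zorn's lemma there is a maximal pair $(E,g)$.

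Extend $g$ by zero on the remaining basis elements. Then $f-gd$ is a cocycle on $F/E$. If $E\ne F$, the hypothesis gives a based subcomplex $E'\supsetneq E$ with $F/E'\in\mathcal K$, and a map $h:E'_{i-1}\to X$ vanishing on $E_{i-1}$, such that $f-gd=hd$ on $E'_i$. Then $(E',g+h)$ contradicts maximality. So $E=F$ and $f=gd$. ∎

**Lemma 4.** *Let $F$ be a free complex such that $I\otimes_RF$ is exact for every injective right module $I$. Then $\operatorname{Hom}(F,Q)$ is exact for every flat module $Q$.*

*Proof.* The complexes satisfying the hypothesis form a tensor class $\mathcal K$. We verify the condition of Lemma 3 for a nonzero $F\in\mathcal K$.

For $K\subseteq F$ of finite type, consider the right module $h^i(K)=H^i\operatorname{Hom}_R(K,R)$. The terms of $K$ are finitely generated and free. So for $I$ injective and $Q$ flat there are isomorphisms, natural in $K$,
$$H_i(I\otimes_RK)\cong\operatorname{Hom}_{R^{\mathrm{op}}}(h^i(K),I),\qquad H^i\operatorname{Hom}_R(K,Q)\cong h^i(K)\otimes_RQ.\tag{4}$$

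Given $K$ and $i$, choose an embedding $e:h^i(K)\to I$ into an injective right module. By (4), $e$ is a class in $H_i(I\otimes K)$. It vanishes in $H_i(I\otimes F)=0$, hence already in $H_i(I\otimes K')$ for some $K'\supseteq K$ of finite type. By naturality, the composite
$$h^i(K')\longrightarrow h^i(K)\xrightarrow{\ e\ }I$$
is zero. Since $e$ is injective, $h^i(K')\to h^i(K)$ is zero. This remains true if $K'$ is enlarged.

We can therefore choose subcomplexes $0\ne K^0\subseteq K^1\subseteq\cdots$ of finite type such that $h^i(K^{m+1})\to h^i(K^m)$ is zero whenever $|i|\le m$. Put $F'=\bigcup_mK^m$.

By the first isomorphism in (4), $H_i(I\otimes F')=\varinjlim H_i(I\otimes K^m)=0$ for every $i$ and every injective $I$. The long exact homology sequence then gives $F/F'\in\mathcal K$.

The restrictions $\operatorname{Hom}(K^{m+1},Q)\to\operatorname{Hom}(K^m,Q)$ are degreewise surjective. By the second isomorphism in (4) and by (Mi), their limit $\operatorname{Hom}(F',Q)$ is exact. Lemma 3 now applies for every $i$. ∎

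**Lemma 5.** *Let $\mathcal K$ be a tensor class whose members satisfy $H_1(F)=0$. Then $\{C(F):F\in\mathcal K\}^\perp=S^\perp$ for a set $S$.*

*Proof.* For $F\in\mathcal K$, the sequence $F_2\to F_1\to F_0\to C(F)\to0$ is exact, so
$$\operatorname{Ext}^1(C(F),X)=H^1\operatorname{Hom}(F,X).\tag{5}$$
Let $\kappa=|R|+\aleph_0$, and call a complex *small* if its terms have cardinality at most $\kappa$. Let $S$ be a set of representatives of the modules $C(F)$ with $F\in\mathcal K$ small. By (5) and Lemma 3, it suffices to find in each nonzero $F\in\mathcal K$ a nonzero small based subcomplex $F'$ such that both $F'$ and $F/F'$ lie in $\mathcal K$.

Start with any nonzero small based subcomplex $E^0$, and suppose that $E^m$ has been chosen. Up to isomorphism there are at most $\kappa$ finitely presented right modules $T$, and each $T\otimes E^m$ is small. For every element of these complexes that is a boundary in $T\otimes F$, choose a preimage under the differential. These preimages involve at most $\kappa$ basis elements. Let $E^{m+1}\supseteq E^m$ be a small based subcomplex containing those basis elements.

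Put $F'=\bigcup_mE^m$. By construction, $H_j(T\otimes F')\to H_j(T\otimes F)$ is injective for all $j$ and all finitely presented $T$. Taking direct limits, it is injective for all $T$. The long exact sequence thus breaks into short exact sequences
$$0\to H_j(T\otimes F')\to H_j(T\otimes F)\to H_j(T\otimes(F/F'))\to0 .$$
So $F'$ and $F/F'$ inherit all the conditions defining $\mathcal K$. ∎

## 3. Proof of the Theorem

Put $\mathcal W=\mathcal{PGF}^\perp$.

**Step 1: $\mathcal W$ and $\mathcal P_n^\perp$ are orthogonals of sets.** The classes $\mathcal{PGF}$ and $\mathcal P_n$ consist of the modules $C(P)$, where $P$ is a complex of projectives satisfying, respectively:

- (A) $T\otimes P$ is exact for $T=R$ and for every injective right module $T$;
- (B) $P_j=0$ for $j>n$, and $H_j(P)=0$ for $j\ge1$.

By Eilenberg's swindle there are free modules $U_j$ with $P_j\oplus U_j$ free. Take $U_j=0$ when $P_j=0$. For each $j$, add to $P$ the contractible complex $U_j\xrightarrow{1}U_j$ in degrees $j$ and $j-1$. This makes all terms free, preserves (A) and (B), and changes $C(P)$ only by a free summand.

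So the two orthogonals can be computed using free complexes alone. Conditions (A) and (B) define tensor classes, and Lemma 5 applies to both.

**Step 2: $\mathcal W$ is thick and contains $\mathcal P$.** Condition (A) is invariant under shifts. So (5) gives
$$X\in\mathcal W\iff\operatorname{Hom}(F,X)\text{ is exact for every free complex }F\text{ satisfying (A)}.\tag{6}$$
Each $\operatorname{Hom}(F,-)$ is an exact functor from modules to complexes, so $\mathcal W$ is thick. By Lemma 4 it contains all flat modules, in particular all projectives. Thus Proposition 1 applies to $\mathcal W$ for every $n$.

It also follows that $\mathcal{PGF}\subseteq\mathcal{GP}$. Indeed, all cycles of a complex $P$ of projectives satisfying (A) lie in $\mathcal{PGF}$, so $\operatorname{Hom}(P,Q)$ is exact for $Q\in\mathcal P\subseteq\mathcal W$.

**Step 3: ${}^\perp\mathcal W=\mathcal{PGF}$.** Only the inclusion $\subseteq$ needs proof. Let $M\in{}^\perp\mathcal W$. Sequence (3) with $n=0$ embeds $M$ in a projective module, with cokernel again in ${}^\perp\mathcal W$. Iterate this, and splice the result with a projective resolution of $M$. We obtain an exact complex $P$ of projectives with $C(P)\cong M$ and with all cycles in ${}^\perp\mathcal W$. Hence $\operatorname{Hom}(P,X)$ is exact for all $X\in\mathcal W$.

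Let $I$ be an injective right module, and write $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. The adjunction $\operatorname{Hom}_R(-,I^+)\cong(I\otimes_R-)^+$ and (6) show that $I^+\in\mathcal W$. So $(I\otimes P)^+\cong\operatorname{Hom}(P,I^+)$ is exact, and therefore $I\otimes P$ is exact. Thus $M\in\mathcal{PGF}$.

Proposition 1 now gives (i) and (ii) for $\mathcal{PGF}$.

**Step 4: $\mathcal{GP}=\mathcal{PGF}$ over an Artin algebra.** Let $k$ be the commutative artinian base ring, and let $D=\operatorname{Hom}_k(-,J)$, where $J$ is the injective hull of $k/\operatorname{rad}k$. The functor $D$ is exact and faithful, and $R\cong DDR$.

Let $P$ be a complex as in the definition of $\mathcal{GP}$. Then $D(DR\otimes_RP)\cong\operatorname{Hom}_R(P,R)$ is exact, so $DR\otimes_RP$ is exact. Every injective right module is a summand of a direct sum of copies of $DR$, so $P$ satisfies (A). Together with Step 2, this gives $\mathcal{GP}=\mathcal{PGF}$. The second case of the Theorem is therefore contained in the first.

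**Step 5: parts (iii) and (iv).** We use three general facts.

- A Hovey triple $(\mathcal C,\mathcal F,\mathcal W)$ defines a model structure. Its cofibrations are the monomorphisms with cokernel in $\mathcal C$, and its fibrations are the epimorphisms with kernel in $\mathcal F$. Such a map is a weak equivalence exactly when that cokernel or kernel lies in $\mathcal W$ [H1, Theorem 2.2].
- If the triple is hereditary, then $\mathcal C\cap\mathcal F$ is Frobenius with projective-injective objects $\mathcal C\cap\mathcal F\cap\mathcal W$. Its stable category is triangle equivalent to the homotopy category ([G1]; [St, Theorem 6.21]).
- The derived functor of a left Quillen functor between pointed model categories preserves suspension and cofibre sequences [H2, §6.4].

Let $\mathfrak M_n$ be the model structure given by (ii). We claim that $\mathfrak M_0$ and $\mathfrak M_n$ have the same weak equivalences.

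Factor any map $f$ in $\mathfrak M_0$ as $f=pi$, with $i$ a cofibration and $p$ a trivial fibration. Then factor $p=qj$ in the same way in $\mathfrak M_n$. The exact sequence
$$0\to\operatorname{Ker}p\to\operatorname{Ker}q\to\operatorname{Coker}j\to0$$
gives $\operatorname{Coker}j\in\mathcal W$. So $p$ is a weak equivalence in both structures. Also $i$ is a cofibration in both. Hence, in either structure, $f$ is a weak equivalence exactly when $\operatorname{Coker}i\in\mathcal W$. This proves the claim.

The two homotopy categories are therefore the same localization. The identity $\mathfrak M_0\to\mathfrak M_n$ preserves cofibrations and trivial cofibrations, so it induces a triangle equivalence. The second fact above, applied to $\mathfrak M_n$ and to $\mathfrak M_0$, gives (iii).

Finally, all modules are fibrant in $\mathfrak M_n$ exactly when $\mathcal P_n^\perp$ contains every module, that is, when $\mathcal P_n=\mathcal P$. A module of finite projective dimension $d\ge1$ has a $(d-1)$st syzygy of projective dimension exactly $1$. This gives (iv). ∎

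**Remark.** Theorem 3.3 of [GLZ] also contains assertions about $(\mathcal{GP},\mathcal{GP}^\perp)$ over an arbitrary ring: equality (2), and the implications (a)⇔(b)⇔(d)⇒(c) of Corollary 2. These follow as well.

For a given module $M$, each of (a), (b) and (d) involves only finitely many Gorenstein projective modules. Let $S$ be the set of all cycles of complexes defining those modules. As in Step 2, $S^\perp$ is thick, and it contains $\mathcal P$ by the definition of $\mathcal{GP}$. The first paragraph of Step 3 gives ${}^\perp(S^\perp)\subseteq\mathcal{GP}$. Since also $\mathcal{GP}^\perp\subseteq S^\perp$, the assertions follow from (2) and Corollary 2 applied to $S^\perp$.
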